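# Identification of Average Effects in Fixed Effects Dynamic Logit Models: Staying Probabilities and Nothing Else

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some average marginal effects (AMEs) are point identified in fixed effects dynamic logit models, although the distribution of the fixed effects is not. This paper determines which ones. For any number of alternatives, any lag structure and any panel length, a population average is identified only if the individual effect is a polynomial in the individual's probabilities of repeating the last choice. In models with switching costs and duration dependence, a finite panel identifies every such polynomial. With one lag, $T$ periods identify exactly the polynomials of degree at most $T-2$, and a parallel characterization holds with time-varying covariates. I also allow covariates to respond to past choices in an unrestricted way. Given the slope parameters, the mean of an outcome after an alternative is imposed is then identified if and only if the outcome is settled by the last time that alternative is chosen. Counterfactual choice probabilities that are not identified satisfy closed-form bounds that shrink geometrically in $T$.

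## 1 Introduction

Persistence in individual choices may reflect state dependence or permanent differences between individuals. The *fixed effects* (FE) approach separates the two without restricting the distribution of those differences. Its cost is that a short panel does not reveal this distribution, while the quantities reported in applied work are averages over it.

Aguirregabiria and Carro (2024), henceforth AC, showed that some of these averages are identified nonetheless. The leading example is the AME of the lagged choice in the binary logit. They also gave a test for identification. That test must be run separately for each effect, model and panel length, and its failure at one length says nothing about longer panels. For multinomial choice, AC identified the average probability of repeating a choice and stated that the other transition probabilities are not identified. Their argument for this statement treats three alternatives and three periods.

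This paper describes the whole set of identified effects. Call the probability that an individual repeats the last choice a *staying probability*. The main finding is that identified effects are polynomials in staying probabilities. Binary choice is special only because, with two alternatives, every transition probability is a staying probability or its complement.

The central results are Propositions 2 and 3. Proposition 2 proves that the polynomial form is necessary under any history dependence, at every parameter value and for every $T$. Proposition 3 gives the exact set of identified effects for each $T$ in the one-lag model, and Proposition 1 supplies the formulas. Proposition 4 settles which transition probabilities are identified in AC's multinomial model. Their non-identification statement turns out to be false under their convention that one habit parameter is zero, and true for every $T$ when none is. Propositions 5 and 6 treat duration dependence and non-logit errors. Proposition 7 characterizes the identified dynamic causal effects under unrestricted feedback, and Proposition 8 gives the bounds.

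The closest work is the following. Dano (2023), whose binary AR(1) formulas are related to those of Kitazawa (2022), constructs unbiased estimating functions for transition probabilities in binary models of any order and for staying probabilities in the one-lag multinomial model. Dano, Honoré and Weidner (2026) obtain moment conditions for multinomial slope parameters by permuting choices across periods. The formulas in Propositions 1 and 7(A) build on these two papers. The main new element here is the converse.

Dobronyi, Gu, Kim and Russell (2021) and Davezies, D'Haultfœuille and Laage (2021) derive sharp identified sets from one-dimensional moment problems. Their methods use a scalar fixed effect, whereas multinomial choice involves a vector. Chernozhukov, Fernández-Val, Hahn and Newey (2013), Pakel and Weidner (2023), and Beyhum, Dhaene, Pakel and Weidner (2026) bound or approximate average effects. Bonhomme, Dano and Graham (2025) characterize feedback-robust moment functions through integral equations. Proposition 7 determines when such functions exist for interventions in the logit model.

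Section 2 studies strictly exogenous covariates and Section 3 allows feedback. Section 4 revisits AC's application, and Section 5 concludes. All proofs are in the Appendix.

## 2 Multinomial choice models

### 2.1 Model

Individual $i$ chooses $y_{it}\in\{0,1,\dots,J\}$, with $J\ge1$, in periods $t=1,\dots,T$, with $T\ge2$. The observed initial condition $z_i$ takes finitely many values. It contains $y_{i1}$ and any earlier lags or durations that the model requires. Let $h_{it}=(z_i,y_{i2},\dots,y_{it})$ be the history through period $t$. For $t\ge2$,

$$
y_{it}=\arg\max_j\ \{\alpha_i(j)+v(j\mid h_{i,t-1})+\varepsilon_{it}(j)\}. \tag{1}
$$

The index $v$ is known up to slope parameters $\theta$. It may depend in any way on the period, on past choices, and on the covariate history $\mathbf x_i=(x_{i1},\dots,x_{iT})$. Throughout Section 2, I condition on $\mathbf x_i$. I drop the subscript $i$ from now on.

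**ASSUMPTION 1.** *(A) (Logit) The $\varepsilon_t(j)$ are i.i.d. type 1 extreme value. (B) (Strict exogeneity) They are independent of $(\alpha,z,\mathbf x)$. (C) (Fixed effects) The researcher does not restrict the distribution of $(\alpha,z)$. (D) (Support) In the population, every value of $z$ has positive probability, every alternative occurs as $y_1$, and $(\alpha(j)-\alpha(0))_{j\ge1}$ has support $\mathbb R^J$ given $z$.* ∎

Part (D) is used only to prove non-identification.

Write $a_j=e^{\alpha(j)}$, and let $y(h)$ be the last choice in history $h$. The choice probabilities and the staying probability after $h$ are

$$
\pi(j\mid h)=\frac{e^{v(j\mid h)}a_j}{D_h},\qquad D_h=\sum_l e^{v(l\mid h)}a_l,\qquad \sigma_h=\pi(y(h)\mid h).
$$

All of these are functions of $a=(a_0,\dots,a_J)$.

In the *one-lag model*, the period-$t$ index after choice $k$ is $\beta_{kj}+x_t'\gamma_j$. For this model I write $b_t(k,j)=\exp(\beta_{kj}+x_t'\gamma_j)$, and denote the denominator and the staying probability by $D_{tk}$ and $\sigma_{tk}$. Without covariates, I write $\pi_{kj}$ for the transition probabilities and $\sigma_k=\pi_{kk}$. The *habit model*, which is AC's multinomial specification, is the case $\beta_{kj}=\beta_j1\{j=k\}$.

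### 2.2 Average marginal effects

An *individual effect* is a known, bounded, continuous function $\Delta$ of the differences $\alpha(j)-\alpha(0)$. The corresponding *average effect* is $E[\Delta]$. Examples include:

- the average transition probabilities $\Pi_{kj}=E[\pi_{kj}]$;
- the AMEs of the lagged choice, $\Pi_{lj}-\Pi_{kj}$;
- average price derivatives and long-run market shares;
- higher moments of the individual versions of these quantities.

An average effect is *identified* if it takes the same value under every distribution of $(\alpha,z)$ that generates the population distribution of histories. Effects identified conditional on $\mathbf x$ can then be averaged over $\mathbf x$.

### 2.3 Identification: Slope parameters

Like AC, I proceed sequentially and treat $\theta$ as known. Conditions for its identification in multinomial models are given by Magnac (2000), Honoré and Kyriazidou (2000), Aguirregabiria, Gu and Luo (2021), and Dano, Honoré and Weidner (2026). The non-identification results below hold a fortiori when $\theta$ is unknown.

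### 2.4 Identification of AMEs: A simple result

In the one-lag model, let $\mathcal S_T$ be the linear span of the products

$$
\prod_{t\in\mathcal T}\sigma_{t,k_t},\qquad \mathcal T\subseteq\{3,\dots,T\},\quad k_t\in\{0,\dots,J\}.
$$

Each product uses at most one staying probability per period, and the empty product is one. With constant covariates, $\mathcal S_T$ consists of the polynomials of degree at most $T-2$ in $\sigma_0,\dots,\sigma_J$.

**Proposition 1.** *In the one-lag model under Assumption 1, $E[\Delta]$ is identified for every $\Delta\in\mathcal S_T$. In particular, for any $y_2,\dots,y_{T-1}$,*

$$
E\Big[\prod_{t=3}^T\sigma_{t,y_{t-1}}\Big]=\sum_{y_1,y_T}\frac{b_2(y_1,y_T)\prod_{t=3}^Tb_t(y_{t-1},y_{t-1})}{\prod_{t=2}^Tb_t(y_{t-1},y_t)}\ \mathbb P_{y_1,\dots,y_T}, \tag{2}
$$

*where $\mathbb P_{y_1,\dots,y_T}$ is the population probability of the history.* ∎

*Proof.* See Appendix A.1.

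**Remark 1.1.** For $T=3$, equation (2) is the known result on average staying probabilities. For general $T$, its weight is the likelihood ratio in Lemma 2 of Dano, Honoré and Weidner (2026), evaluated at the identity permutation.

**Remark 1.2.** Without covariates, the probability $\pi_{k_1k_2}\pi_{k_2k_3}\cdots\pi_{k_nk_1}$ of a closed loop is a known multiple of $\sigma_{k_1}\cdots\sigma_{k_n}$. Proposition 1 therefore covers $n$-step return probabilities, and the trace and determinant of the individual transition matrix.

### 2.5 Identification of AMEs: Necessary and sufficient conditions

The converse rests on two lemmas. The first is a version of AC's Proposition 2, in the spirit of Bonhomme (2012), that applies to a single population distribution.

**Lemma 1.** *Let an observed variable $Y$ take finitely many values, with probabilities $G(y\mid\omega)$ that are continuous in an individual type $\omega$. Let $\Delta(\omega)$ be bounded and continuous. Suppose the distribution of $\omega$ is unrestricted and the true one has full support. Then $E[\Delta]$ is identified if and only if there are weights $w_y$ with $\Delta(\omega)=\sum_yw_yG(y\mid\omega)$ for every $\omega$.* ∎

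*Proof.* See Appendix A.2.

Let $V_z$ be the span of the probabilities of $(y_2,\dots,y_T)$ given $z$, viewed as functions of $a$. Lemma 1 says that $E[\Delta]$ is identified exactly when $\Delta\in\bigcap_zV_z$. The difficulty is to compute this intersection.

Let $\mathcal L$ be the space of linear forms in $a$. For two spaces of functions, $\mathcal{AB}$ denotes the span of the products of their elements. The second lemma allows $\mathcal L$ to be cancelled from an inclusion.

**Lemma 2.** *Let $\mathcal P=\mathcal P_1\cdots\mathcal P_n$, where each $\mathcal P_t$ is spanned by $1$ and finitely many ratios of nonzero linear forms that share one numerator. If $f$ is a rational function and $f\mathcal L\subseteq\mathcal{PL}$, then $f\in\mathcal P$.* ∎

*Proof.* See Appendix A.3.

With one ratio per factor, Lemma 2 follows from the theorem of Conca and Herzog (2003) on products of ideals of linear forms. The general case is close to results of Burity, Tohăneanu and Xie (2020) and Eur, Fink and Larson (2025). I do not claim it as new. The self-contained proof in the Appendix adapts the induction of Conca and Herzog.

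**Proposition 2.** *Consider model (1) under Assumption 1, with any $J$, any $T$, any index $v$ and any covariate history. If $E[\Delta]$ is identified, then $\Delta$ is a polynomial in the staying probabilities $\sigma_h$ of the histories that end before period $T$.* ∎

*Proof.* See Appendix A.4.

In the one-lag model, the characterization is exact for each $T$.

**Proposition 3.** *Consider the one-lag model under Assumption 1, with $B=(e^{\beta_{kj}})$ nonsingular. Suppose that one of the following holds:*

*(A) the model is the habit model with every $\beta_j\ne0$, and the covariate history is arbitrary;*

*(B) $x_3=\dots=x_T$, or there are no covariates;*

*(C) the vector $\big(x_t'(\gamma_j-\gamma_0)\big)_{j\ge1,\,t\ge3}$ lies outside a Lebesgue null set that depends only on $B$ and $T$.*

*Then $E[\Delta]$ is identified if and only if $\Delta\in\mathcal S_T$.* ∎

*Proof.* See Appendix A.5, which also describes the null set.

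**Remark 3.1.** Case (C) holds with probability one when the index differences have a joint density.

**Remark 3.2.** In the binary model without covariates, the individual effect of the lagged choice is $\sigma_0+\sigma_1-1$, and the $n$-periods forward effect is its $n$th power. With nonzero state dependence this power has poles of order $n$, so it is not a polynomial of lower degree. Hence $T\ge n+2$ is necessary and sufficient to identify its average. AC's Proposition 5 uses $T\ge2n+1$.

**Remark 3.3.** Proposition 2 yields short proofs of non-identification for all $T$. Take the habit model without covariates, with $J\ge2$ and every $\beta_j\neq0$. As a rational function of $a$, each $\sigma_j$ is constant on the hyperplane $\sum_la_l=0$. An identified effect must therefore be constant there too. On that hyperplane, $\pi_{kj}$ for $j\ne k$ and the long-run share $a_jD_j/\sum_la_lD_l$ equal

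$$
\frac{a_j}{(e^{\beta_k}-1)a_k}\qquad\text{and}\qquad\frac{(e^{\beta_j}-1)a_j^2}{\sum_l(e^{\beta_l}-1)a_l^2}.
$$

Neither is constant. So no panel identifies average long-run shares, or the average response $-E[\sigma_k\pi_{kj}]$ of retention to a rival's utility. In contrast, four periods identify its response $E[\sigma_k(1-\sigma_k)]$ to own utility.

**Proposition 4.** *Consider the habit model without covariates under Assumption 1, and let $j\ne k$. Then $\Pi_{kj}$ is identified for some $T$ if and only if either $\beta_j=0$, or $\beta_l=0$ for all $l\notin\{j,k\}$. In both cases $T=4$ suffices. When $\beta_j=0$,*

$$
\Pi_{kj}=E[\sigma_j]-(1-e^{-\beta_k})\,E[\sigma_j\sigma_k].\qquad∎ \tag{3}
$$

*Proof.* See Appendix A.6.

**Remark 4.1.** Proposition 8 of AC (July 2024 version) states that no $\Pi_{kj}$ with $j\ne k$ is identified when $J\ge2$. AC set $\beta_0=0$, which for $J\ge2$ is a restriction rather than a normalization. Under it, (3) identifies every $\Pi_{k0}$, and hence every AME of the lagged choice on alternative 0.

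### 2.6 Extensions

#### 2.6.1 Duration dependence

Let $k$ be the last choice and $d\in\{1,\dots,\bar d\}$ the length of the current spell, capped at $\bar d$. Consider the myopic version of the specification of Aguirregabiria, Gu and Luo (2021):

$$
v(j\mid h)=\beta_{kj}+\delta_k(d)\,1\{j=k\}. \tag{4}
$$

The initial condition is the state $(k,d)$ in period 1. Write $\sigma_k(d)$ for the staying probability in state $(k,d)$.

**Proposition 5.** *In model (4) under Assumption 1, $E[\Delta]$ is identified for some $T$ if and only if $\Delta$ is a polynomial in the $\sigma_k(d)$. For $\Delta=\sigma_k(d)$, any $T\ge d+3$ suffices. For a polynomial of degree $n$, any $T\ge1+n(\bar d+2)$ suffices.* ∎

*Proof.* See Appendix A.7.

**Remark 5.1.** In particular, the AME of duration on retention, $E[\sigma_k(d+1)-\sigma_k(d)]$, is identified with any number of alternatives and any switching costs.

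#### 2.6.2 Other error distributions

AC ask whether their results extend beyond the logit. For multinomial AMEs of the lagged choice, changing the error distribution does not help.

**Proposition 6.** *Consider the one-lag model without covariates and with $J\ge2$. Replace Assumption 1(A) by the condition that the vectors $\varepsilon_t$ are i.i.d. over time with any known density. Fix distinct alternatives $j,k,l$ and all rows of $(\beta_{k'j'})$ other than row $k$. For all but countably many values of $\beta_{kj}-\beta_{kl}$, no panel length identifies $\Pi_{kj}$ or any $\Pi_{k'j}-\Pi_{kj}$ with $k'\ne k$.* ∎

*Proof.* See Appendix A.8.

## 3 Models with feedback

### 3.1 Model

Now let covariates respond to past choices through $x_t=\xi_t(y_2,\dots,y_{t-1})$. The functions $\xi=(\xi_2,\dots,\xi_T)$ are unobserved and specific to the individual. Let $H_t=(z,x_2,y_2,\dots,y_{t-1},x_t)$ be what is observed before the period-$t$ choice. The index in (1), now written $v_t(j)$, is any known function of $H_t$.

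**ASSUMPTION 2.** *The $\varepsilon_t(j)$ are i.i.d. type 1 extreme value and independent of $(\alpha,z,\xi)$. The distribution of $(\alpha,z,\xi)$ is unrestricted.* ∎

### 3.2 Identification of n-periods forward effects

Consider the intervention that imposes $y_\tau=k$ on everyone, where $2\le\tau<T$. Later covariates and choices follow the model. Let $E^{\tau,k}$ denote expectation under this intervention. Let $\rho\in\{\tau,\dots,T\}$ be the last period in which the choice is $k$.

**Proposition 7.** *Let Assumption 2 hold, with $\theta$ known.*

*(A) For every $s>\tau$ and every bounded function $\lambda$,*

$$
E^{\tau,k}\big[\lambda(H_s)1\{y_s=k\}\big]=E\Big[1\{y_\tau=k\}\,\lambda(H_s)\,e^{\,v_s(k)-v_\tau(k)+v_\tau(y_s)-v_s(y_s)}\Big]. \tag{5}
$$

*(B) Suppose covariates take finitely many values and $(\alpha,z,\xi)$ has full support. If $J\ge2$, suppose also that in each period $s>\tau$, after each history, some difference $v_s(j)-v_s(l)$ with $j,l\ne k$ varies with $x_s$. Let $g$ be a function of the complete history. Then $E^{\tau,k}[g]$ is identified if and only if, on histories with $y_\tau=k$, $g$ is a function of $(\rho,H_\rho)$.* ∎

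*Proof.* See Appendix A.9.

**Remark 7.1.** With $\lambda=1$, equation (5) gives the probability of choosing $k$ at any horizon after $k$ is imposed. In the binary model, the $n$-periods forward AME is

$$
E^{\tau,1}[1\{y_{\tau+n}=1\}]+E^{\tau,0}[1\{y_{\tau+n}=0\}]-1.
$$

It is therefore identified for every horizon within the panel and any lag structure, and it includes the part of the effect that passes through the covariates. For $n=1$ and strictly exogenous covariates, this is AC's Proposition 3.

**Remark 7.2.** Under unrestricted feedback, $\theta$ itself is typically only set identified (Bonhomme, Dano and Graham, 2023). Equation (5) shows that neither the fixed effects nor the feedback add further ambiguity. The sharp identified set for the effect is the image under (5) of the sharp identified set for $\theta$.

### 3.3 Bounds on other effects

Fix any counterfactual index vector $v^*$, such as the one that follows another lagged choice or a price change. Define

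$$
\pi^*(j)=\frac{e^{v^*(j)}a_j}{\sum_le^{v^*(l)}a_l}.
$$

Suppose that, for every period and history, the numbers $v^*(j)-v_t(j)$ lie in an interval of length $\delta$, with midpoint $c_t=c_t(H_t)$. Define the statistics

$$
r_t=\frac{\exp\{v^*(y_t)-v_t(y_t)-c_t\}}{\cosh(\delta/2)},\qquad\phi_j=\sum_{t=2}^T1\{y_t=j\}\,r_t\prod_{s=2}^{t-1}(1-r_s).
$$

**Proposition 8.** *Under Assumption 2, with $\kappa=[\tanh(\delta/2)]^{T-1}$,*

$$
\frac{E[\phi_j]}{1+\kappa}\ \le\ E[\pi^*(j)]\ \le\ \frac{E[\phi_j]}{1-\kappa}.\qquad∎
$$

*Proof.* See Appendix A.10.

**Remark 8.1.** The statistic $\phi_j$ is a signed version of rejection sampling (von Neumann, 1951). Geometric rates are known in binary logit models (Chernozhukov et al., 2013; Davezies et al., 2021). The bounds here need not be sharp, but they allow feedback and do not deteriorate with $J$.

## 4 State dependence in consumer brand choice

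AC estimate the habit model for four ketchup brands. With $T=6$, their habit parameters are $0$ (imposed), $0.2312$, $0.1155$ and $0.3245$ for Heinz, Hunt's, Del Monte and the store brand. They report the four average staying probabilities.

At these parameter values, Proposition 4 shows that the three average probabilities of switching to Heinz are identified as well. The remaining nine transition probabilities are not identified in any panel. However, Proposition 8 applies with $\delta=0.2312+0.3245$, which gives $\kappa<0.0015$. Apart from sampling error, six purchases therefore determine each of the nine to within 0.15 percent of its value.

## 5 Conclusion

In FE dynamic logit models, the population averages that a finite panel can identify are averages of polynomials in staying probabilities. This restriction holds under any history dependence. It is an exact characterization in the one-lag and duration models studied here. Under feedback, its counterpart is that an intervention can be evaluated up to the individual's last return to the imposed alternative.

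I have not determined which polynomials are identified when there are three or more alternatives and earlier lags shift the odds among the alternatives not last chosen. For those models, Proposition 2 gives a necessary condition and Proposition 7 gives a family of identified causal effects.

## References

Aguirregabiria, V., and J. M. Carro (2024): "Identification of Average Marginal Effects in Fixed Effects Dynamic Discrete Choice Models," arXiv:2107.06141, version of July 2024.

Aguirregabiria, V., J. Gu, and Y. Luo (2021): "Sufficient Statistics for Unobserved Heterogeneity in Structural Dynamic Logit Models," *Journal of Econometrics*, 223, 280–311.

Beyhum, J., G. Dhaene, C. Pakel, and M. Weidner (2026): "Approximate Operator Inversion for Average Effects in Nonlinear Panel Models," arXiv:2605.05037.

Bonhomme, S. (2012): "Functional Differencing," *Econometrica*, 80, 1337–1385.

Bonhomme, S., K. Dano, and B. S. Graham (2023): "Identification in a Binary Choice Panel Data Model with a Predetermined Covariate," arXiv:2301.05733.

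Bonhomme, S., K. Dano, and B. S. Graham (2025): "Moment Restrictions for Nonlinear Panel Data Models with Feedback," arXiv:2506.12569.

Burity, R., Ş. O. Tohăneanu, and Y. Xie (2020): "Ideals Generated by $a$-fold Products of Linear Forms Have Linear Graded Free Resolution," arXiv:2004.07430.

Chernozhukov, V., I. Fernández-Val, J. Hahn, and W. Newey (2013): "Average and Quantile Effects in Nonseparable Panel Models," *Econometrica*, 81, 535–580.

Conca, A., and J. Herzog (2003): "Castelnuovo–Mumford Regularity of Products of Ideals," *Collectanea Mathematica*, 54, 137–152.

Dano, K. (2023): "Transition Probabilities and Moment Restrictions in Dynamic Fixed Effects Logit Models," arXiv:2303.00083.

Dano, K., B. E. Honoré, and M. Weidner (2026): "Dynamic Panel Multinomial Logit Models," arXiv:2610.17104.

Davezies, L., X. D'Haultfœuille, and L. Laage (2021): "Identification and Estimation of Average Causal Effects in Fixed Effects Logit Models," arXiv:2105.00879.

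Dobronyi, C., J. Gu, K. Kim, and T. M. Russell (2021): "Identification of Dynamic Panel Logit Models with Fixed Effects," arXiv:2104.04590.

Eur, C., A. Fink, and M. Larson (2025): "Vanishing Theorems for Combinatorial Geometries," arXiv:2510.05207.

Honoré, B. E., and E. Kyriazidou (2000): "Panel Data Discrete Choice Models with Lagged Dependent Variables," *Econometrica*, 68, 839–874.

Kitazawa, Y. (2022): "Transformations and Moment Conditions for Dynamic Fixed Effects Logit Models," *Journal of Econometrics*, 229, 350–362.

Magnac, T. (2000): "Subsidised Training and Youth Employment: Distinguishing Unobserved Heterogeneity from State Dependence in Labour Market Histories," *Economic Journal*, 110, 805–837.

Pakel, C., and M. Weidner (2023): "Bounds on Average Effects in Discrete Choice Panel Data Models," arXiv:2309.09299.

von Neumann, J. (1951): "Various Techniques Used in Connection with Random Digits," *National Bureau of Standards Applied Mathematics Series*, 12, 36–38.

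## A Appendix

Choice probabilities are rational functions of $a$, homogeneous of degree zero. An identity among them that holds for positive $a$ is therefore an identity of rational functions.

### A.1 Proof of Proposition 1

Given $y_1$ and $a$, the probability of $(y_2,\dots,y_T)$ is $\prod_{t=2}^Tb_t(y_{t-1},y_t)\,a_{y_t}/D_{t,y_{t-1}}$. Multiplying it by the weight in (2) gives

$$
\frac{b_2(y_1,y_T)\,a_{y_T}}{D_{2,y_1}}\ \prod_{t=3}^T\sigma_{t,y_{t-1}}.
$$

The first factor sums to one over $y_T$. Averaging over $(\alpha,y_1)$ proves (2).

Let $U_t=\operatorname{span}\{\sigma_{t0},\dots,\sigma_{tJ}\}$. The same display shows that $D_{2k}V_k=U_3\cdots U_T\,\mathcal L$. Since $a_j$ is a multiple of $\sigma_{tj}D_{tj}$, we have $\mathcal L\subseteq U_t\mathcal L$. Each $U_t$ can thus be replaced by $\mathbb R+U_t$, which gives

$$
D_{2k}V_k=\mathcal S_T\,\mathcal L\quad\text{for every }k. \tag{6}
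$$

Hence $\mathcal S_T\subseteq V_k$ for every $k$, and the mean of any element of $\mathcal S_T$ is a known linear combination of history probabilities. ∎

### A.2 Proof of Lemma 1

Sufficiency follows by integration.

For necessity, let $\mu$ be the true distribution. Let $r$ be the residual from the $L^2(\mu)$ projection of $\Delta$ on the functions $G(y\mid\cdot)$. It is bounded and continuous. It has mean zero because $\sum_yG(y\mid\cdot)=1$.

For small $\eta$, the measure $(1+\eta r)\,d\mu$ is thus a probability distribution. It generates the same distribution of $Y$ and changes $E[\Delta]$ by $\eta\int r^2d\mu$. Identification forces $r=0$ almost everywhere. By continuity and full support, $r=0$ everywhere. ∎

### A.3 Proof of Lemma 2

**Step 1: An exchange property.** Give each linear form in each factor its own label $e$, and call the form $\ell_e$. Let $E_t$ be the labels in factor $t$, including the label $o_t$ of its numerator. Write $\ell^m=\prod_e\ell_e^{m_e}$, and let $1_e$ be a unit vector. Then $\mathcal P$ is spanned by the $\ell^m$ with $m$ in

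$$
\Gamma=\Big\{\textstyle\sum_t(1_{o_t}-1_{e_t}):e_t\in E_t\Big\}.
$$

This set has the following property.

> **(X)** If $m,m'\in\Gamma$ and $m_e<m'_e$, there is a label $e'$ with $m_{e'}>m'_{e'}$ and $m+1_e-1_{e'}\in\Gamma$.

To see this, let $(e_t)$ and $(e'_t)$ represent $m$ and $m'$, and draw an arrow $e_t\to e'_t$ for each $t$. More arrows leave $e$ than enter it. Follow unused arrows from $e$ until none is available. The trail ends at a label $e'$ that more arrows enter than leave. Replacing $e_t$ by $e'_t$ along the trail gives (X).

**Step 2: Reduction to polynomials.** Multiply $f$ and $\mathcal P$ by a common monomial so that all exponents are nonnegative. This translates $\Gamma$ and preserves (X). All $m\in\Gamma$ have the same sum $\nu$. Since $fa_0$ and $fa_1$ are now polynomials, $f$ is a homogeneous polynomial of degree $\nu$. It suffices to prove the following claim.

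> **Claim.** Let the $\ell_e$ be nonzero linear forms in $q\ge1$ variables. Let $\Gamma$ be a nonempty set of nonnegative integer vectors with sum $\nu$ that satisfies (X). Let $I$ be the ideal generated by $\{\ell^m:m\in\Gamma\}$, and let $I^*=\{F:F\mathcal L^N\subseteq I\text{ for some }N\}$. Then every homogeneous $F\in I^*$ of degree $\nu$ lies in $I$.

Indeed, $f\in I^*$, and the degree-$\nu$ part of $I$ is $\mathcal P$.

**Step 3: Proof of the claim.** Use induction on $q+|\Gamma|$. The case $q=1$ is immediate, so let $q\ge2$. Call $e$ *active* if $m_e$ is not constant on $\Gamma$.

*Case 1: the active forms do not span $\mathcal L$.* Choose a linear form $\psi$ outside their span and not proportional to any $\ell_e$. Write $I=CI'$, where $C$ is the common product of the inactive factors and $I'$ is generated by polynomials in the active forms.

We have $\psi^NF\in CI'$ for some $N$. Since $\psi$ and $C$ are coprime, $C$ divides $F$, and $\psi^N(F/C)\in I'$. Take coordinates in which $\psi$ is one variable and the generators of $I'$ involve only the others. Comparing coefficients of powers of $\psi$ gives $F/C\in I'$. So $F\in I$.

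*Case 2: the active forms span $\mathcal L$.* The ideal $I^*$ has finitely many associated primes, and by its definition none of them contains $\mathcal L$. A real vector space is not a finite union of proper subspaces. So there is a linear form $\psi$, not proportional to any $\ell_e$, such that $\psi F'\in I^*$ implies $F'\in I^*$.

Apply the induction hypothesis on the hyperplane $\psi=0$. It gives $F=P+\psi F'$, with $P\in I$ and $F'$ homogeneous of degree $\nu-1$. It follows that $F'\in I^*$.

For an active $e$, let $\Gamma_e$ consist of the $m\in\Gamma$ at which $m_e$ exceeds its minimum. This is a nonempty proper subset of $\Gamma$. It inherits (X), because an exchange produces a vector lying coordinatewise between $m$ and $m'$. Let $I_e\subseteq I$ be its ideal.

If $m\in\Gamma\setminus\Gamma_e$, then (X) gives a label $e'$ with $m+1_e-1_{e'}\in\Gamma_e$. Hence

$$
\ell_e\,\ell^m=\ell_{e'}\,\ell^{\,m+1_e-1_{e'}}\in I_e .
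$$

Thus $\ell_eI\subseteq I_e$, and so $\ell_eF'\in I_e^*$. As $\ell_eF'$ has degree $\nu$, the induction hypothesis gives $\ell_eF'\in I_e\subseteq I$. Finally, $\psi$ is a linear combination of active forms, so $\psi F'\in I$ and $F\in I$. ∎

### A.4 Proof of Proposition 2

Let $\mathcal P=\prod_h\operatorname{span}\{1,\sigma_h\}$, where $h$ ranges over the histories that end before period $T$.

Fix an alternative $k$ and an initial condition $z$ with $y_1=k$. Up to a constant, the probability of $(y_2,\dots,y_T)$ given $z$ is $\prod_{t=2}^Ta_{y_t}/D_{h_{t-1}}$. Pairing each denominator with the choice that precedes it gives

$$
a_k\prod_{t=2}^T\frac{a_{y_t}}{D_{h_{t-1}}}=a_{y_T}\prod_{t=1}^{T-1}\frac{a_{y_t}}{D_{h_t}}\ \in\ \mathcal{PL}.
$$

By Lemma 1, $\Delta\in V_z$, so $a_k\Delta\in\mathcal{PL}$. This holds for every $k$, so $\Delta\mathcal L\subseteq\mathcal{PL}$. Lemma 2 gives $\Delta\in\mathcal P$. ∎

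### A.5 Proof of Proposition 3

Sufficiency is Proposition 1. Suppose $E[\Delta]$ is identified. By Lemma 1 and (6), $\Delta D_{2k}\in\mathcal S_T\mathcal L$ for every $k$. The forms $D_{2k}$ span $\mathcal L$ because $B$ is nonsingular. Hence

$$
\Delta\,\mathcal L\subseteq\mathcal S_T\,\mathcal L. \tag{7}
$$

#### A.5.1 Case (A)

Let $S_t=\sum_je^{x_t'\gamma_j}a_j$. In the habit model,

$$
S_t/D_{tj}=1-(1-e^{-\beta_j})\,\sigma_{tj}. \tag{8}
$$

Since every $\beta_j\ne0$, it follows that $\mathcal S_T=\prod_{t=3}^T\operatorname{span}\{1,S_t/D_{t0},\dots,S_t/D_{tJ}\}$. Lemma 2 and (7) give $\Delta\in\mathcal S_T$.

#### A.5.2 Case (B)

Drop the period subscript, let $b$ be the matrix with entries $b(k,j)$, and put $u_j=a_j/D_j$. The space $\mathcal S_T$ is contained in $\prod_j(\operatorname{span}\{1,u_j\})^{T-2}$. By (7) and Lemma 2, $\Delta=p(u)$ for a polynomial $p$. Choose $p$ of minimal degree, and suppose that this degree exceeds $T-2$.

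Let $\mathfrak p$ be the prime ideal of polynomial relations among the functions $u_0,\dots,u_J$. The functions $u_1,\dots,u_J$ are algebraically independent, since their Jacobian in $(a_1,\dots,a_J)$ at $a=(1,0,\dots,0)$ is diagonal and nonsingular. Moreover $a=\operatorname{diag}(u)\,b\,a$, so $\mathfrak p$ contains $\det(\mathrm{Id}-\operatorname{diag}(u)\,b)$. This polynomial has constant term one and degree at most one in each variable.

So $\mathfrak p$ has height one and is generated by a factor $r$ of that determinant. The highest-degree homogeneous part $r^{\rm top}$ also has degree at most one in each variable. It therefore has no repeated factor.

By (7), $p(u)\,a=Q(u)\,a$ for a matrix $Q$ of polynomials of degree at most $T-2$. Thus $r$ divides $\det(p\,\mathrm{Id}-Q)$, whose highest-degree part is $(p^{\rm top})^{J+1}$. Hence $r^{\rm top}$ divides $p^{\rm top}$. Then $p-r\,p^{\rm top}/r^{\rm top}$ represents $\Delta$ and has lower degree, a contradiction.

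#### A.5.3 Case (C)

Call the forms $D_{tk}$ with $t\ge3$ *denominators*, and index them by $e=(t,k)$. Consider the following condition.

> **(G)** Take denominators from different periods, and possibly add one other denominator or one coordinate $a_j$. Whenever the collection has at most $J+1$ members, it is linearly independent.

As the period-$t$ indices vary, any one $D_{tk}$ ranges, up to scale, over all forms with positive coefficients. Two denominators from the same period are independent because $B$ is nonsingular. So each collection in (G) is independent for some values of the indices, and hence outside the zero set of a nonzero analytic function. There are finitely many collections, so (G) fails only on a null set. Assume (G) from now on.

Let $W\subseteq\mathbb R^{J+1}$ be the common zero set of at most $J$ denominators from different periods. Let $R\subseteq\{3,\dots,T\}$ be the remaining periods. Let $\mathcal S(R)$ be the span of the products that use at most one staying probability from each period in $R$.

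> **Claim.** If $f\mathcal L\subseteq\mathcal S(R)\mathcal L$ on $W$, then $f$ is a linear combination of such products, using only factors $\sigma_e$ whose denominators are poles of $f$.

Taking $W=\mathbb R^{J+1}$ proves the proposition. The proof of the claim is by induction on $\dim W$, and then on the number of poles. If $\dim W=1$, then $f$ is constant.

Let $\dim W\ge2$. By (G), the denominators of periods in $R$ are pairwise non-proportional on $W$, and none is proportional to a coordinate. The hypothesis implies that $f$ has only simple poles, located at some set $\mathcal E$ of these denominators. If $\mathcal E$ is empty, then $f$ is constant.

Otherwise, choose $e=(t,j)\in\mathcal E$. Let $W'=W\cap\{D_e=0\}$, and let $g$ be the restriction of $f/\sigma_e$ to $W'$. For each $\psi\in\mathcal L$ we can write

$$
f\psi=F+\sum_k\sigma_{tk}F_k,\qquad F,F_k\in\mathcal S(R\setminus\{t\})\,\mathcal L .
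$$

Dividing by $\sigma_e$ and restricting to $W'$ gives $g\psi=F_j$. By induction, $g=p$ on $W'$, where $p\in\mathcal S(R\setminus\{t\})$ uses only denominators that are poles of $g$.

These denominators belong to $\mathcal E$. If $\dim W'=1$, this is trivial because $p$ is constant. If $\dim W'\ge2$, the poles of $g$ lie among $a_j$ and the denominators in $\mathcal E\setminus\{e\}$. By (G), no other denominator from $R\setminus\{t\}$ is proportional to one of these on $W'$.

The function $f-\sigma_ep$ therefore satisfies the hypothesis of the claim and has poles only in $\mathcal E\setminus\{e\}$. The second induction completes the proof. ∎

### A.6 Proof of Proposition 4

Let $S=\sum_la_l$. If $\beta_j=0$, then $\sigma_j=a_j/S$, and (8) gives

$$
\pi_{kj}=\frac{a_j}{S}\,\frac{S}{D_k}=\sigma_j\big[1-(1-e^{-\beta_k})\sigma_k\big].
$$

This proves (3). If instead $\beta_l=0$ for all $l\notin\{j,k\}$, apply the same identity to each term of the sum in $\pi_{kj}=1-\sigma_k-\sum_{l\notin\{j,k\}}\pi_{kl}$. In both cases $\pi_{kj}\in\mathcal S_4$, and Proposition 1 applies.

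Otherwise, $\beta_j\ne0$ and $\beta_l\ne0$ for some $l\notin\{j,k\}$. Set every coordinate of $a$ other than $a_j$ and $a_l$ to zero. The only nonzero staying probabilities then have denominators $e^{\beta_j}a_j+a_l$ and $a_j+e^{\beta_l}a_l$. But $\pi_{kj}=a_j/(a_j+a_l)$ has a different pole, so it is not a polynomial in them. By Proposition 2, $\Pi_{kj}$ is not identified for any $T$. ∎

### A.7 Proof of Proposition 5

Necessity is Proposition 2. For sufficiency, let $V^n_s$ be the span of the probabilities of the next $n$ choices from state $s$. These spaces contain $1$ and increase with $n$.

Fix $k$ and $d$. With $A=a_k/\sum_{j\ne k}e^{\beta_{kj}}a_j$ and $c_r=e^{\beta_{kk}+\delta_k(r)}$, we have $\sigma_k(r)=c_rA/(1+c_rA)$. Put $q_r=\sigma_k(1)\cdots\sigma_k(r)$.

*Suppose the last choice in $s$ is not $k$.* For $r\le d$, the probability of choosing $k$ in the next $r$ periods and then $j$ is a positive constant times $q_r\,\pi(j\mid s)$. Dividing by the constants and summing over $j$ gives $q_r\in V_s^{r+1}$.

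The functions $1,q_1,\dots,q_d$ lie in the $(d+1)$-dimensional space

$$
\Big\{P(A)\Big/\prod_{r\le d}(1+c_rA):\deg P\le d\Big\}.
$$

They are linearly independent, because $q_r$ vanishes to order exactly $r$ at $A=0$. So they span this space, which contains $\sigma_k(d)$. Hence $\sigma_k(d)\in V_s^{d+1}$.

*Suppose $s=(k,d')$.* Multiply the indicator of leaving $k$ in the next period by the weights just obtained, applied to the following $d+1$ choices. This shows that $(1-\sigma_k(d'))\,\sigma_k(d)\in V_s^{d+2}$. Also $\sigma_k(d')\in V^1_s$, and

$$
\sigma_k(d)=\sigma_k(d')+(1-c_{d'}/c_d)\,(1-\sigma_k(d'))\,\sigma_k(d).
$$

So $\sigma_k(d)\in V_s^{d+2}$ for every $s$, and $T\ge d+3$ suffices.

Finally, suppose $f\in V_s^n$ and $g\in V_s^{n'}$ for every $s$. Applying their weights to consecutive blocks of periods and using the Markov property gives $fg\in V_s^{n+n'}$. This proves the statement for polynomials. ∎

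### A.8 Proof of Proposition 6

Let $F$ be the distribution function of $\varepsilon_t(l)-\varepsilon_t(j)$. Hold $\alpha(j)$ and $\alpha(l)$ fixed with difference $u$, and send the other components of $\alpha$ to $-\infty$. Then $\pi_{kj}\to F(u+c)$, where $c=\beta_{kj}-\beta_{kl}$.

Starting from $y_1=j$, histories that leave $\{j,l\}$ have limiting probability zero. So the limits of the history probabilities do not involve row $k$. Neither do the limits of $\pi_{k'j}$ for $k'\ne k$. Over all $T$, these limits span a space $\mathcal W$ of at most countable dimension. By Lemma 1, identification of any effect in the statement implies $F(\cdot+c)\in\mathcal W$.

Distinct translates of $F$ are linearly independent. Indeed, suppose $\sum_rw_rF(\cdot+c_r)=0$, and take Fourier transforms of the associated measures. A characteristic function is nonzero near the origin, so $\sum_rw_re^{-\mathrm ic_r\zeta}=0$ for all small $\zeta$. This forces every $w_r=0$. Hence $\mathcal W$ contains at most countably many translates. ∎

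### A.9 Proof of Proposition 7

Let $\omega=(\alpha,z,\xi)$. Write $\pi_t$ and $D_t$ for the choice probabilities and their denominator given $H_t$.

**Part (A).** We have $E[e^{v_\tau(y_s)-v_s(y_s)}\mid\omega,H_s]=D_\tau/D_s$. The right side of (5) therefore equals

$$
E\Big[\frac{1\{y_\tau=k\}}{\pi_\tau(k)}\,\lambda(H_s)\,\pi_s(k)\Big].
$$

Given $\omega$, a value of $H_s$ with $y_\tau=k$ has probability under the intervention equal to its actual probability divided by $\pi_\tau(k)$. This proves (5).

**Part (B).** On histories with $y_\tau=k$, the function $g$ depends only on $(\rho,H_\rho)$ if and only if it can be written as

$$
g=g_0(H_\tau)+\sum_{s>\tau}\lambda_s(H_s)\,1\{y_s=k\}. \tag{9}
$$

The right side of (9) is clearly a function of $(\rho,H_\rho)$. Conversely, if $g=g^*(\rho,H_\rho)$, take $g_0=g^*(\tau,H_\tau)$ and $\lambda_s=g^*(s,H_s)-g^*(s^-,H_{s^-})$, where $s^-$ is the last period before $s$ with choice $k$.

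The intervention does not affect $H_\tau$. So (9) and Part (A) give sufficiency.

For necessity, suppose that $E^{\tau,k}[g]$ is identified and that $g$ depends only on $(H_s,y_s)$ for some $s>\tau$. Initially $s=T$. By Lemma 1, there is a function $w$ of the complete history such that $E[w\mid\omega]=E^{\tau,k}[g\mid\omega]$ for every $\omega$.

Fix a history $h=(H_{s-1},y_{s-1})$ with $y_\tau=k$. Take two feedback rules that are compatible with $h$ and differ only in assigning $x_s=x$ or $x_s=x'$ after it. Subtract the two identities. Histories that do not pass through $h$ cancel. Dividing by the probability of $h$ under the intervention gives

$$
\Big|\sum_jg(h,x,j)\,\pi_s(j\mid h,x)-\sum_jg(h,x',j)\,\pi_s(j\mid h,x')\Big|\le2\,\pi_\tau(k)\max|w| .
$$

Let $a_k\to0$. The right side vanishes, so the function

$$
\frac{\sum_{j\ne k}g(h,x,j)\,e^{v_s(j\mid h,x)}a_j}{\sum_{j\ne k}e^{v_s(j\mid h,x)}a_j}
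$$

is the same for all $x$. If $J=1$, it is a constant. If $J\ge2$, two values of $x$ give non-proportional denominators, so it has no pole and is again a constant. Calling the constant $c(h)$, we obtain $g(h,x,j)=c(h)$ for all $x$ and all $j\ne k$.

Thus $g=c(H_{s-1},y_{s-1})+\lambda_s(H_s)1\{y_s=k\}$ for some $\lambda_s$. By Part (A), $E^{\tau,k}[c]$ is identified. Repeating the argument down to $s=\tau+1$ yields (9). ∎

### A.10 Proof of Proposition 8

We have $e^{-\delta/2}\le r_t\cosh(\delta/2)\le e^{\delta/2}$, so $|1-r_t|\le\tanh(\delta/2)$. Moreover,

$$
E[r_t1\{y_t=j\}\mid\omega,H_t]=\frac{e^{v^*(j)-c_t}\,a_j}{D_t\cosh(\delta/2)}=\pi^*(j)\,E[r_t\mid\omega,H_t].
$$

Multiply by $\prod_{s=2}^{t-1}(1-r_s)$, take expectations given $\omega$, and sum over $t$. The sum telescopes:

$$
E[\phi_j\mid\omega]=\pi^*(j)\Big(1-E\Big[\prod_{t=2}^T(1-r_t)\,\Big|\,\omega\Big]\Big).
$$

The factor in parentheses lies in $[1-\kappa,1+\kappa]$. Integrating over $\omega$ gives the bounds. ∎
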